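\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\cbb}{\mathbb{C}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vnt}{\mathbin{\overline{\otimes}}}

\title{Local observables in warped two-dimensional\\ quantum field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
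\maketitle

\begin{abstract}
The warped convolution turns any quantum field theory in 1+1 dimensions into a new wedge-local theory, whose scattering matrix is that of the $T\bar T$ deformation. We show that the deformed theory has observables in bounded regions whenever the original one is massive and satisfies nuclearity conditions of the usual kind. No integrability or Fock space structure is assumed. If the original theory has pressure $p$ at inverse temperature $\beta$, in the sense of these conditions, and $\kappa$ is the deformation parameter, then the vacuum is cyclic for the deformed algebra of every double cone wider than $\beta(1+\kappa p)/2$. Optimized over $\beta$, this bound is half the inverse Hagedorn temperature predicted for the $T\bar T$ deformation. The proof combines a trace class criterion for the split property with a count of states that resemble the vacuum outside an interval.
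\end{abstract}

\section{Introduction}

A quantum field theory in 1+1 dimensions can be specified by the von Neumann algebra of a single wedge, together with the translations and the vacuum \cite{Bor}. The observables of a double cone are then obtained by intersecting the algebras of two opposite wedges. Wedge algebras are often easy to write down, as Schroer observed \cite{Sch}. But their intersections may be trivial, and in that case no local theory has been constructed.

For integrable models with a regular scattering function, Lechner \cite{Le08} attacked this problem with the modular nuclearity condition \cite{BDL,BL}; see \cite{AL} for the range of models and distances covered. Bostelmann and Cadamuro \cite{BC} developed an operator expansion in order to describe the resulting observables. Both methods depend on the Zamolodchikov operators, and hence on the absence of particle production.

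There is one construction of wedge algebras that needs no such structure. The \emph{warped convolution} \cite{GL,BS,BLS} applies to an arbitrary theory. In two dimensions it has one parameter $\kappa\geq0$, and it multiplies scattering amplitudes by a phase $e^{i\kappa|q\wedge q'|/2}$ for each incoming and each outgoing pair of momenta $q,q'$ \cite{BS,DD}. These are the phases of the gravitational dressing, or $T\bar T$ deformation \cite{DFG,DGM,SZ,CNST}. Applied to the free field, the construction gives the scattering function $e^{i\kappa m^2\sinh\theta}$ studied in \cite[Sec.~4]{BC}. This function is not regular, so Lechner's results do not apply to it \cite{Le15}.

Whether warped theories have local observables is listed as an open problem in \cite{Le15,SCN,Exotic}, and there are indications to the contrary. Warping the free field makes the algebras of lightlike intervals trivial \cite{LS}, and the $T\bar T$ deformation is generally regarded as nonlocal \cite{DGM}. The closest positive result is due to Tanimoto \cite{Tan}, who showed that twisting by an internal symmetry preserves the split property for wedges. Warping is of a different nature: it displaces an operator by an amount proportional to the energy of the state, and this amount is unbounded.

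We answer the question in a model-independent way. Suppose that the original theory is massive and that, in the sense of the nuclearity conditions of Sec.~\ref{sec:phase}, its pressure at inverse temperature $\beta$ is at most $p$. We prove that the warped wedge algebras are split at all distances larger than
\begin{equation}\label{eq:ell}
  \ell=\tfrac12\,\beta\,(1+\kappa p),
\end{equation}
and that the vacuum is cyclic for all double cones wider than $\ell$.

The value \eqref{eq:ell} has a thermodynamic meaning. In the $T\bar T$ deformation, a state of energy $E$ in a box of length $R$ behaves like an undeformed state in a box of length $R+\kappa E$ \cite{SZ,CNST}. Its entropy is then at most $\beta E+\beta p(\beta)(R+\kappa E)$, which leads to a Hagedorn density of states with inverse temperature
\begin{equation}\label{eq:hagedorn}
  \beta_{\mathrm H}(\kappa)=\inf_\beta\,\beta\,\big(1+\kappa p(\beta)\big).
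\end{equation}
Thus the warped theory is local above $\beta_{\mathrm H}/2$. We use \eqref{eq:hagedorn} only as a definition; the argument leading to it plays no role in the proof.

The proof has three steps. We first reduce the split property to the statement that $e^{-aH}X$ is of trace class, for a certain set of Hilbert--Schmidt operators $X$ that look like the vacuum far from the edge of the warped wedge. We then show that the part of $X$ with energy $E$ looks like the vacuum to \emph{undeformed} observables outside an interval of length about $\kappa E$. Finally, the number of such states is bounded in the undeformed theory, in the spirit of Haag and Swieca \cite{HS}. The trace norm involves the square root of this number, which accounts for the factor $\frac12$ in \eqref{eq:ell}.

Sec.~\ref{sec:prelim} fixes the setting. The counting estimate is proved in Sec.~\ref{sec:count}. In Sec.~\ref{sec:warped} we turn to the deformed theory and obtain the main result, Theorem~\ref{thm:main}, together with an example. Sec.~\ref{sec:outlook} states what remains open.

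\section{Preliminaries}\label{sec:prelim}

We work on $\mathbb R^2$ with $x\cdot y=x_0y_0-x_1y_1$ and the wedge $W=\{x:x_1>|x_0|\}$. The Euclidean norm is $|x|$, and a unit of length is fixed. Constants $C$ may change from line to line. They may depend on the theory and on $\beta,p,\kappa,a$, but not on the parameters $E,R,u,n$ below or on the objects being estimated.

\subsection{Borchers triples}

A \emph{massive Borchers triple} $(\M,U,\Omega)$ on a separable Hilbert space $\Hil\neq\cbb\Omega$ consists of the following data.
\begin{itemize}
\item $U(x)=e^{iP\cdot x}$ is a unitary representation of $\mathbb R^2$, and $P=(H,P_1)$ has spectrum in the closed forward cone. The unit vector $\Omega$ is invariant, and $H\geq m>0$ on $\Omega^\perp$.
\item $\M$ is a von Neumann algebra for which $\Omega$ is cyclic and separating, and $\alpha_x(\M)\subset\M$ for $x\in\overline W$, where $\alpha_x=\operatorname{Ad}U(x)$.
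\end{itemize}
We write $\omega=\langle\Omega,\cdot\,\Omega\rangle$, and $\Pi_E$ for the spectral projection of $H$ on $[0,E]$. For real $s$ we set $\M_s=\alpha_{(0,s)}(\M)$, so that $\alpha_y(\M_s)\subset\M_{s-2|y|}$.

The algebra $\M$ is a type III$_1$ factor \cite[Lemma~2.1]{BL}. Let $\Delta,J$ be its modular objects. By Borchers' theorem \cite{Bor}, the $\Delta^{it}$ act on $U$ as Lorentz boosts. In particular $P\cdot P\geq m^2$ on $\Omega^\perp$. For $a\geq0$, $A\in\M$ and $B'\in\M'$ one has (cf.\ \cite{BL})
\begin{align}
 \Delta^{1/4}U(0,a)A\Omega&=e^{-aH}\Delta^{1/4}A\Omega,\label{eq:damp}\\
 \omega\big(\alpha_{(0,a)}(A)B'\big)&=\big\langle J\Delta^{-1/4}B'\Omega,\,e^{-aH}\Delta^{1/4}A\Omega\big\rangle.\label{eq:corr}
\end{align}
The maps $A\mapsto\Delta^{1/4}A\Omega$ and $B'\mapsto\Delta^{-1/4}B'\Omega$ are contractions, continuous from the $\sigma$-weak to the weak topology.

For $y-x\in W$, the double cone $\ocal=(W+x)\cap(-W+y)$ has \emph{width} $\sqrt{-(y-x)\cdot(y-x)}$ and algebra $\A(\ocal)=\alpha_x(\M)\cap\alpha_y(\M)'$. These algebras form a local, Poincar\'e covariant net \cite{Bor}. We abbreviate $\A_L=\M_{-L/2}\cap\M_{L/2}'$.

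The inclusion $\M_a\subset\M$ is \emph{split} if there is a type I factor $\F$ with $\M_a\subset\F\subset\M$. It is then split for all larger $a$, and $\M_a\vee\M'$ is naturally isomorphic to $\M_a\vnt\M'$. The following facts are known \cite{DL,BDL,Mue,Le08}. We include the proof because we need them for a single distance.

\begin{lemma}\label{lem:split}
Let $a>0$.
\begin{enumerate}
\item[(i)] If $A\otimes B'\mapsto\omega(AB')$ extends to a normal functional on $\M_a\vnt\M'$, then $\M_a\subset\M$ is split.
\item[(ii)] If $\M_a\subset\M$ is split and $\ocal$ has width larger than $a$, then $\A(\ocal)$ is a type III factor for which $\Omega$ is cyclic. The algebras of such double cones contained in $W$ generate $\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The extension is a normal state with GNS representation $A\otimes B'\mapsto AB'$ on $\Hil$. This is an isomorphism of type III factors on separable spaces, and hence spatial. The image of $\mathfrak B(\Hil)\otimes1$ is an intermediate type I factor.

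(ii) Set $\F_j=\alpha_{(0,ja)}(\F)$ and $\B_j=\M_{ja}\cap\M_{(j+1)a}'$. Factorizing $\Hil$ according to $\F_j$ gives
\[
 \B_j\cong(\F_j\cap\M_{(j+1)a}')\vnt(\M_{ja}\cap\F_j'),
\]
which is a type III factor. The same argument applies at every larger width.

Inside the type I factor $\F_j\cap\F_{j+1}'$, the factor $\M_{(j+1)a}\cap\F_{j+1}'\subset\B_{j+1}$ has relative commutant $\F_j\cap\M_{(j+1)a}'\subset\B_j$. So $\F_j\cap\F_{j+1}'\subset\B_j\vee\B_{j+1}$. By \eqref{eq:damp} and the mass gap, $\bigcap_j\F_j=\bigcap_j\M_{ja}=\cbb1$. Hence the factors $\F_j\cap\F_{j+1}'$, $j\geq0$, generate $\F_0$. Since $\M=\F_0\vee(\M\cap\F_0')$, the $\B_j$ with $j\geq0$ generate $\M$.

After a Poincar\'e transformation, $\A(\ocal)$ contains all small translates of $\B_0$. Cyclicity now follows from the spectrum condition by the Reeh--Schlieder argument.
\end{proof}

\subsection{Phase space conditions}\label{sec:phase}

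A linear map from a von Neumann algebra to a Banach space is \emph{$\nu$-nuclear} if it has the form $\sum_i\varphi_i(\cdot)\,\xi_i$ with $\sum_i(\|\varphi_i\|\|\xi_i\|)^\nu<\infty$. For $\nu=1$, the infimum of these sums is the nuclear norm $\|\cdot\|_1$. For Hilbert space operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace norm and the Hilbert--Schmidt norm.

We use the maps of Buchholz, D'Antoni and Longo \cite{BDL}, of Buchholz and Porrmann \cite{BP}, and of Buchholz and Wichmann \cite{BW}:
\begin{align*}
 \Xi_s&:\M\to\Hil, & A&\mapsto\Delta^{1/4}U(0,s)A\Omega,\\
 \Phi_{\beta,L}&:\A_L\to\mathfrak B(\Hil), & A&\mapsto e^{-\beta H}Ae^{-\beta H},\\
 \Theta_{\beta,L}&:\A_L\to\Hil, & A&\mapsto e^{-\beta H}A\Omega.
\end{align*}
These maps are $\sigma$-weakly continuous. In any nuclear decomposition we may therefore replace the $\varphi_i$ by their normal parts, and we always do so.

The norm of $\Theta_{\beta,L}$ plays the role of the partition function $e^{\beta pL}$ of an interval of length $L$, and the norm of $\Phi_{\beta,L}$ that of its square. Given $\beta>0$ and $p\geq0$, we assume one of the following two conditions.
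\begin{enumerate}
\item[(A)] $\Xi_s$ is $\frac1{50}$-nuclear for some $s>0$, and $\|\Phi_{\beta,L}\|_1\leq Ce^{2\beta pL}$ for all $L>0$.
\item[(B)] $\M_s\subset\M$ is split for some $s>0$, $\|\Theta_{\beta,L}\|_1\leq Ce^{\beta pL}$ for all $L>0$, and $\beta p<m/8$.
\end{enumerate}
Condition (A) places no restriction on the temperature. The last inequality in (B) holds at low temperatures as soon as $\beta p(\beta)\to0$ for $\beta\to\infty$. The numbers $\frac1{50}$ and $\frac18$ have not been optimized.

\subsection{Warped convolutions}

Let $\kappa\geq0$ and $Qq=\frac\kappa2(q_1,q_0)$. The matrix $Q$ is skew symmetric and maps the forward cone into $\overline W$. For an operator $A$ that is norm-smooth under translations, the warped convolution is the oscillatory integral $\tau_Q(A)=\int dE(q)\,\alpha_{Qq}(A)$, where $dE$ is the spectral measure of $P$. We use the following results from \cite[Secs.~2 and~3]{BLS}; see also \cite[Prop.~4.1]{BC}.
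\begin{itemize}
\item $\tau_Q$ is a continuous bijection of the Fr\'echet space of smooth operators, with inverse $\tau_{-Q}$. It commutes with translations, and $\tau_Q(A)\Omega=A\Omega$.
\item Let $\N$ be the von Neumann algebra generated by the $\tau_Q(A)$ with $A\in\M$ smooth. Then $(\N,U,\Omega)$ is a Borchers triple, and $\tau_{-Q}(A')\in\N'$ for smooth $A'\in\M'$.
\end{itemize}
We define $\N_s$ like $\M_s$, and denote the double cone algebras of $\N$ by $\A^\kappa(\ocal)$.

Let $\chi\in C_c^\infty(\mathbb R^2)$. If we multiply the defining integral \cite[Eq.~(2.4)]{BLS} by $\chi(P)$, written as a Fourier integral, and shift the integration variable, we obtain
\begin{equation}\label{eq:cutwarp}
 \chi(P)\,\tau_{\pm Q}(A)=\int dy\,U(y)\int\frac{dq}{(2\pi)^2}\,e^{-iq\cdot y}\chi(q)\,\alpha_{\pm Qq}(A).
\end{equation}
The inner integral decreases rapidly in $y$, by partial integration.

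\section{Counting vacuum-like states}\label{sec:count}

This section concerns the undeformed theory only. We bound the number of states of given energy that rarely trigger a detector outside a given interval.

\begin{definition}
Let $E,R,u,\gamma>0$. We denote by $\mathcal D(R,u)$ the set of all $K\in\M_{R/2}\cup\M_{-R/2}'$ with $0\leq K\leq1$ and $\omega(K)\leq e^{-u}$. A nonzero finite-dimensional subspace $V\subset\Hil$ is called \emph{$(E,R,u,\gamma)$-quiet} if the state $\omega_V=\Tr(P_V\,\cdot\,)/\dim V$ satisfies
\[
 \omega_V(1-\Pi_E)\leq e^{-\gamma u},\qquad \omega_V(K)\leq e^{-\gamma u}\quad\text{for all }K\in\mathcal D(R,u).
\]
\end{definition}

Under either (A) or (B), we will find $\gamma,\delta>0$ with $\gamma+\delta<\frac14$, and an integer $u_0\geq1$, such that
\begin{equation}\label{eq:count}
 \dim V\leq C\exp(\beta E+\beta pR+\delta u)
 \quad\text{for all $(E,R,u,\gamma)$-quiet $V$ with $u\geq u_0$.}
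\end{equation}
Throughout, $d=\dim V$, the vectors $v_1,\ldots,v_d$ are an orthonormal basis of $V$, and $e_1,\ldots,e_d$ is the standard basis of $\cbb^d$. We write $\Mat_d$ for the $d\times d$ matrices and $\omega_\xi=\langle\xi,\cdot\,\xi\rangle$.

\subsection{Dominated functionals}

We begin with an approximate form of the Radon--Nikodym lemma.

\begin{lemma}\label{lem:rn}
Let $\Psi$ and $\xi$ be vectors in representations $\pi$ and $\pi_1$ of a von Neumann algebra, and suppose that $\omega_\Psi\leq\omega_\xi+\psi$ with $\psi$ positive. Then $\Psi=T\xi+\Psi_0$, where $T$ is a contraction intertwining $\pi_1$ with $\pi$, and $\|\Psi_0\|^2\leq\|\psi\|$.
\end{lemma}

\begin{proof}
Let $(\pi_2,\xi_2)$ be the GNS data of $\psi$. The map $\pi_1(A)\xi\oplus\pi_2(A)\xi_2\mapsto\pi(A)\Psi$ is a contraction. Extended by zero on the orthogonal complement, it is an intertwiner $(T,T_2)$. Set $\Psi_0=T_2\xi_2$.
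\end{proof}

The next lemma turns a nuclear decomposition into a statement about vectors. Its first step, the domination of such a decomposition by a positive product functional, follows an idea of Hollands and Sanders \cite{HoS}.

\begin{lemma}\label{lem:row}
Let $\R$ be a von Neumann algebra on $\Hil$ with a separating vector, and let $w_1,\ldots,w_d\in\Hil$. Suppose that the functional $Z\mapsto\sum_{j,k}\langle w_j,Z_{jk}w_k\rangle$ on $\R\otimes\Mat_d$ is within norm distance $\eta$ of
\[
 Z\mapsto\sum_i\sum_{j,k}\varphi_i(Z_{jk})\,b^i_{jk},
\]
where the $\varphi_i$ are normal, $b^i\in\Mat_d$, and $\sum_i\|\varphi_i\|\|b^i\|\leq\lambda$. Then there are $\xi\in\Hil$ and $T_1,\ldots,T_d\in\R'$ such that
\[
 \|\xi\|^2\leq\lambda,\qquad\sum_jT_jT_j^*\leq1,\qquad\sum_j\|w_j-T_j\xi\|^2\leq\eta.
\]
\end{lemma}

\begin{proof}
Since $\R$ has a separating vector, all its normal positive functionals are vector functionals. By polar decomposition, $\varphi_i=\langle\xi_i,\cdot\,\zeta_i\rangle$ with $\|\xi_i\|^2=\|\zeta_i\|^2=\|\varphi_i\|$. Choose $\xi$ with $\omega_\xi=\frac12\sum_i\|b^i\|(\omega_{\xi_i}+\omega_{\zeta_i})$ on $\R$. Then $\|\xi\|^2\leq\lambda$.

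For $\zeta\in\Hil$ put $\hat\zeta=\sum_j\zeta\otimes e_j\otimes e_j$, and let $\R\otimes\Mat_d$ act on the first two factors. Then $\sum_{j,k}\varphi_i(Z_{jk})b^i_{jk}=\langle\hat\xi_i,(Z\otimes b^i)\hat\zeta_i\rangle$. For $Z\geq0$, the Cauchy--Schwarz inequality bounds the sum of these terms by $\omega_{\hat\xi}(Z)$. So the vector $\Psi=\sum_jw_j\otimes e_j$ satisfies $\omega_\Psi\leq\omega_{\hat\xi}+\psi$, where $\psi$ is the positive part of the hermitian part of the error and $\|\psi\|\leq\eta$.

Now apply Lemma~\ref{lem:rn}. A contractive intertwiner from $\Hil\otimes\cbb^d\otimes\cbb^d$ to $\Hil\otimes\cbb^d$ is a row $(T_1,\ldots,T_d)$ in $\R'$ with $\sum_jT_jT_j^*\leq1$, and it maps $\hat\xi$ to $\sum_jT_j\xi\otimes e_j$.
\end{proof}

\subsection{Arbitrary temperatures}

Under (A), we apply Lemma~\ref{lem:row} both to a double cone algebra and to its commutant, and compare the results. The comparison is a version of the duality between conditional min- and max-entropies \cite{KRS}.

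\begin{proposition}\label{prop:A}
If {\rm(A)} holds, then \eqref{eq:count} holds with $\gamma=\frac15$ and $\delta=\frac1{25}$.
\end{proposition}

\begin{proof}
By \eqref{eq:damp}, \eqref{eq:corr} and the assumption on $\Xi_s$, we have
\begin{equation}\label{eq:vacexp}
 \omega(AB')=\sum_i\varphi_i(A)\psi_i(B'),\qquad A\in\M_s,\ B'\in\M',
\end{equation}
with normal functionals, which we order so that $\|\varphi_i\|\|\psi_i\|\leq Ci^{-50}$. Hence $\M_s\subset\M$ is split, by Lemma~\ref{lem:split}(i). Set
\[
 \B^+=\M_{R/2+s},\qquad\B^-=\M_{-R/2-s}',\qquad\A=\A_{R+2s}.
\]
Then $\A'=\B^+\vee\B^-\cong\B^+\vnt\B^-$. By Lemma~\ref{lem:split}(ii), $\Omega$ is separating for both $\A$ and $\A'$.

\emph{Step 1: inside the double cone.} Take a decomposition $\Phi_{\beta,R+2s}=\sum_i\phi_i(\cdot)B_i$ with $\sum_i\|\phi_i\|\|B_i\|\leq Ce^{2\beta pR}$. For $A\in\A$,
\[
 \langle\Pi_Ev_j,A\,\Pi_Ev_k\rangle=\sum_i\phi_i(A)\,b^i_{jk},\qquad
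 b^i_{jk}=\langle e^{\beta H}\Pi_Ev_j,B_i\,e^{\beta H}\Pi_Ev_k\rangle,
\]
and $\|b^i\|\leq e^{2\beta E}\|B_i\|$. Lemma~\ref{lem:row} with $\eta=0$ yields
\begin{equation}\label{eq:inside}
 \Pi_Ev_j=T_j\xi,\qquad T_j\in\A',\qquad\sum_jT_jT_j^*\leq1,\qquad\|\xi\|\leq Ce^{\beta E+\beta pR}.
\end{equation}

\emph{Step 2: one outer wedge.} Let $\Psi=d^{-1/2}\sum_jv_j\otimes e_j$ and $\rho=\omega_\Psi$. For $K\in\M_{R/2}$ with $0\leq K\leq1$ we have
\[
 \omega_V(K)\leq e^u\omega(K)+e^{-u/5}.
\]
Indeed, this is quietness if $\omega(K)\leq e^{-u}$, and it is trivial otherwise. So the positive part of $\omega_V-e^u\omega$ on $\M_{R/2}$ has norm at most $e^{-u/5}$. By Lemma~\ref{lem:rn}, $\|\Psi-Y\Omega\|\leq e^{-u/10}$ for some $Y:\Hil\to\Hil\otimes\cbb^d$ that intertwines $\M_{R/2}$ and satisfies $\|Y\|^2\leq e^u$.

Let $\mathcal C=\M_{R/2}'\otimes\Mat_d$. For $A\in\B^+$ and $B\in\mathcal C$ we have $\omega_{Y\Omega}(AB)=\omega(A\,Y^*BY)$, with $Y^*BY\in\M_{R/2}'$. We insert a translate of \eqref{eq:vacexp} and keep the first $r=\lceil e^{u/25}\rceil$ terms. The remaining terms have total norm at most $Ce^ur^{-49}\leq Ce^{-u/10}$. Thus, on $\B^+\vnt\mathcal C$, the state $\rho$ is within
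\[
 \varepsilon=Ce^{-u/10}
\]
of a sum $\rho_r$ of $r$ normal product functionals.

The map $\Lambda:A\mapsto\rho_r(A\otimes\cdot\,)$ has rank $r'\leq r$. Choose $A_1^+,\ldots,A_{r'}^+$ in the unit ball of $\B^+$ such that $|\det(\Lambda A_1^+,\ldots,\Lambda A_{r'}^+)|$, taken in a fixed basis of the range, is at least half its supremum. By Cramer's rule, $\Lambda A=\sum_ic_i^+(A)\,\Lambda A_i^+$ with normal functionals $c_i^+$ of norm at most $2$. Since $\|\Lambda A_i^+-\rho(A_i^+\,\cdot\,)\|\leq\varepsilon$, we obtain
\begin{equation}\label{eq:oneside}
 \Big\|\rho-\sum_ic_i^+\otimes\rho(A_i^+\,\cdot\,)\Big\|\leq(1+2r)\,\varepsilon\qquad\text{on }\B^+\vnt\mathcal C.
\end{equation}

\emph{Step 3: both outer wedges.} The same argument on the left gives $A_l^-\in\B^-$ and $c_l^-$ for which the analogue of \eqref{eq:oneside} holds on $\B^-\vnt(\M_{-R/2}\otimes\Mat_d)$. This algebra contains the $A_i^+$. We can therefore apply the left estimate to each functional $\rho(A_i^+\,\cdot\,)$ on $\B^-\otimes\Mat_d\subset\mathcal C$. It follows that, on $\A'\otimes\Mat_d$, the functional $d\rho$ is within $d(1+2r)^2\varepsilon$ of
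\[
 Z\mapsto\sum_{i,l}\sum_{j,k}(c_i^+\otimes c_l^-)(Z_{jk})\,\langle v_j,A_i^+A_l^-v_k\rangle.
\]
The matrices occurring here have norm at most $1$. Lemma~\ref{lem:row}, applied to $\A'$, gives $\xi'\in\Hil$ and $S_j\in\A$ with
\begin{equation}\label{eq:outside}
 \sum_j\|v_j-S_j\xi'\|^2\leq d(1+2r)^2\varepsilon,\qquad\sum_jS_jS_j^*\leq1,\qquad\|\xi'\|\leq2r.
\end{equation}

\emph{Step 4: comparison.} By \eqref{eq:outside} and quietness,
\[
 \Big|\sum_j\langle\Pi_Ev_j,S_j\xi'\rangle\Big|\geq d\,\big(1-e^{-u/5}-(1+2r)\varepsilon^{1/2}\big).
\]
This is at least $d/2$ for large $u$, because $r\varepsilon^{1/2}\leq Ce^{-u/100}$. On the other hand, $T_j$ commutes with $S_j^*$, so that
\[
 \Big|\sum_j\langle T_j\xi,S_j\xi'\rangle\Big|=\Big|\sum_j\langle S_j^*\xi,T_j^*\xi'\rangle\Big|\leq\|\xi\|\,\|\xi'\|.
\]
With \eqref{eq:inside}, this gives $d\leq Ce^{\beta E+\beta pR+u/25}$.
\end{proof}

\subsection{Low temperatures}

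Under (B), we show instead that quiet vectors are created from the vacuum by local operators, up to a small error. We use the local flip of D'Antoni and Longo \cite{DL}, averaged in time so that it almost preserves the vacuum. The averaging exploits the mass gap in the manner of the cluster theorem \cite{Fre}.

\begin{proposition}\label{prop:B}
If {\rm(B)} holds, then \eqref{eq:count} holds with $\delta=2\beta p/m<\frac14$ (or any larger value) and every $\gamma>0$.
\end{proposition}

\begin{proof}
Write $\hat\M_t=\M_t\vnt\M_t$ and $\hat\Omega=\Omega\otimes\Omega$, and let $\Sigma$ be the flip on $\Hil\otimes\Hil$. We say that an operator $F$ \emph{flips} an algebra if $FB=\Sigma B\Sigma F$ for all its elements $B$.

Let $\M_s\subset\F\subset\M$ with $\F$ a type I factor, and let $F_0\in\F\vnt\F$ be the unitary that exchanges the two copies of $\F$. It lies in $\hat\M_0$ and flips $\hat\M_s$. If $\varrho$ is the density matrix of $\omega$ on $\F$, then $w=\langle\hat\Omega,F_0\hat\Omega\rangle=\Tr\varrho^2>0$.

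For $T>0$ there is a probability measure $\mu$ on $[-T,T]$ with
\[
 \int e^{i\lambda t}\,d\mu(t)=\frac{\cos\big(T\sqrt{\lambda^2-m^2}\big)}{\cosh mT}.
\]
Up to the factor $\cosh mT$, it consists of masses $\frac12$ at $\pm T$ and the positive density $\frac{mT}2I_1(m\sqrt{T^2-t^2})/\sqrt{T^2-t^2}$, where $I_1$ is the modified Bessel function. Set $F=w^{-1}\int\alpha_{(t,0)}(F_0)\,d\mu(t)$, with translations acting on both copies. Then $F$ lies in $\hat\M_{-T}$ and flips $\hat\M_{s+T}$. Also $\|F\|\leq w^{-1}$, and by the mass gap,
\[
 \|(F-1)\hat\Omega\|\leq2w^{-1}e^{-mT}.
\]
The operator $\Sigma F$ satisfies the same bounds. It commutes with $\hat\M_{s+T}$ and flips $\hat\M_{-T}'$.

Choose $T=(u+2)/2m$ and $L=R+2s+4T$, and put
\[
 F^+=\alpha_{(0,R/2+T)}(F),\qquad F^-=\alpha_{(0,-R/2-s-T)}(\Sigma F).
\]
Then $F^+\in\hat\M_{R/2}$ flips $\hat\M_{L/2}$, and $F^-\in\hat\M_{-R/2}'$ flips $\hat\M_{-L/2}'$. Hence $G=\Sigma F^-F^+$ commutes with $\hat\M_{L/2}$ and with $\hat\M_{-L/2}'$. For $v\in\Hil$, define $A_v$ by
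\[
 \langle\zeta,A_v\zeta'\rangle=\langle\Omega\otimes\zeta,G(v\otimes\zeta')\rangle.
\]
It follows that $A_v\in\A_L$, that $A_v$ is linear in $v$, and that $\|A_v\|\leq w^{-2}\|v\|$. The operator $D:v\mapsto A_v\Omega$ therefore satisfies
\begin{equation}\label{eq:Dtrace}
 \|\Pi_ED\|_1\leq w^{-2}e^{\beta E}\|\Theta_{\beta,L}\|_1\leq C\exp(\beta E+\beta pR+2\beta pu/m).
\end{equation}

Now define $K^\pm$ by $\langle v,K^\pm v\rangle=(1+w^{-1})^{-2}\|(F^\pm-1)(v\otimes\Omega)\|^2$. These operators lie in $\M_{R/2}$ and $\M_{-R/2}'$, respectively. They satisfy $0\leq K^\pm\leq1$ and $\omega(K^\pm)\leq4e^{-2mT}\leq e^{-u}$. So $K^\pm\in\mathcal D(R,u)$. Since $\langle\zeta,Dv\rangle=\langle\zeta\otimes\Omega,F^-F^+(v\otimes\Omega)\rangle$, we have
\[
 \|Dv-v\|^2\leq\|(F^-F^+-1)(v\otimes\Omega)\|^2\leq C\,\langle v,(K^++K^-)v\rangle.
\]
For quiet $V$, this gives $\|(1-\Pi_ED)P_V\|_2^2\leq Cde^{-\gamma u}$. For large $u$ we conclude that $d/2\leq|\Tr(P_V\Pi_ED)|\leq\|\Pi_ED\|_1$, and \eqref{eq:Dtrace} completes the proof.
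\end{proof}

\section{The warped theory}\label{sec:warped}

We now pass to the deformed algebra $\N$. From Proposition~\ref{prop:crit} on, $\Delta$ and $J$ denote its modular objects.

\subsection{A trace class criterion}

The only property of modular theory that we need beyond Sec.~\ref{sec:prelim} is the following inequality.

\begin{lemma}\label{lem:three}
Let $\R$ be a von Neumann algebra with cyclic and separating unit vector $\Omega_\R$ and modular operator $\Delta_\R$. For $Z\in\R$ with $\|Z\|\leq1$, and for $B\in\R\cup\R'$,
\[
 \|B\Delta_\R^{1/4}Z\Omega_\R\|^2\leq\|B\|\,\|B\Omega_\R\|.
\]
\end{lemma}

\begin{proof}
The function $z\mapsto\Delta_\R^zZ\Omega_\R$ is bounded and continuous for $0\leq\operatorname{Re}z\leq\frac12$, and analytic in the interior. On the line $\operatorname{Re}z=0$ its values are of the form $Z_1\Omega_\R$ with a contraction $Z_1\in\R$. On the line $\operatorname{Re}z=\frac12$ they are of the form $Z_2\Omega_\R$ with a contraction $Z_2\in\R'$. So $\|B\Delta_\R^zZ\Omega_\R\|$ is at most $\|B\|$ on one line, and at most $\|B\Omega_\R\|$ on the other. The three lines theorem gives the claim.
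\end{proof}

This suggests considering the set $\mathcal X$ of all Hilbert--Schmidt operators $X$ on $\Hil$ that satisfy
\begin{equation}\label{eq:X}
 \|BX\|_2^2\leq\|B\|\,\|B\Omega\|\qquad\text{for all }B\in\N\cup\N'.
\end{equation}
Its elements have $\|X\|_2\leq1$, and it is invariant under left multiplication by $\Delta^{it}$.

\begin{proposition}\label{prop:crit}
If $e^{-aH}X$ is of trace class for every $X\in\mathcal X$, then $\N_a\subset\N$ is split.
\end{proposition}

\begin{proof}
We identify $\Hil\otimes\Hil$ with the Hilbert--Schmidt operators by $\xi\otimes\zeta\mapsto|\xi\rangle\langle J\zeta|$. The algebra $\R=\N\vnt\N'$ has modular operator $\Delta\otimes\Delta^{-1}$ with respect to $\Omega\otimes\Omega$. For $Z\in\R$, let $X_Z$ be the operator corresponding to $(\Delta\otimes\Delta^{-1})^{1/4}Z(\Omega\otimes\Omega)$. If $B\in\N\cup\N'$, then $B\otimes1\in\R\cup\R'$. By Lemma~\ref{lem:three}, we therefore have $X_Z\in\mathcal X$ whenever $\|Z\|\leq1$.

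Hence $\varphi(Z)=\Tr(e^{-aH}X_Z)$ is defined on all of $\R$. If $P_k\nearrow1$ is a sequence of finite rank projections, then $\varphi$ is the pointwise limit of the normal functionals $Z\mapsto\Tr(P_ke^{-aH}X_Z)$. The predual of $\R$ is weakly sequentially complete \cite[Cor.~III.5.2]{Tak}, so $\varphi$ is normal. By \eqref{eq:corr}, $\varphi(A\otimes B')=\omega(\alpha_{(0,a)}(A)B')$, and Lemma~\ref{lem:split}(i) applies.
\end{proof}

\subsection{Undoing the deformation}

Condition \eqref{eq:X} refers to the warped algebra, while the estimate \eqref{eq:count} refers to the original one. To connect the two, we localize $X$ in momentum space. Fix $f\in C_c^\infty(\mathbb R^2)$, supported in the unit disc, with $f\geq0$ and $\int f=1$. For $X\in\mathcal X$ and $n\in\mathbb N$, set
\begin{equation}\label{eq:sigma}
 g_n(q)=e^{-|q-(n,0)|^2},\qquad Y=g_n(P)X,\qquad\sigma=\int dy\,f(y)\,U(y)^*YY^*U(y).
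\end{equation}
Then $\sigma\geq0$ and $\Tr\sigma\leq1$.

\begin{lemma}\label{lem:unwarp}
Let $u\geq1$, $E=n+\sqrt u$ and $R=\kappa n+(8+4\kappa)\sqrt u$. Then
\[
 \Tr\sigma(1-\Pi_E)\leq e^{-2u},\qquad\Tr\sigma K\leq Cu\,e^{-u/4}\quad\text{for all }K\in\mathcal D(R,u).
\]
\end{lemma}

\begin{proof}
The first bound holds because $g_n(q)\leq e^{-u}$ for $q_0\geq E$. For the second, we treat $K\in\M_{R/2}$. The case $K\in\M_{-R/2}'$ is the mirror image, with $\N'$ and $-Q$ in place of $\N$ and $Q$.

We have $g_n(P)=\int dy\,\check g(y)U(y)$ with $|\check g(y)|=(4\pi)^{-1}e^{-|y|^2/4}$. If $B\in\N_{2\sqrt u}$ and $|y|\leq\sqrt u$, then $\alpha_{-y}(B)\in\N$, and \eqref{eq:X} applies to $\|BU(y)X\|_2=\|\alpha_{-y}(B)X\|_2$. The region $|y|>\sqrt u$ has weight $e^{-u/4}$. Thus
\begin{equation}\label{eq:BY}
 \|BY\|_2\leq(\|B\|\,\|B\Omega\|)^{1/2}+\|B\|\,e^{-u/4}\qquad\text{for }B\in\N_{2\sqrt u}.
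\end{equation}

The operator $K_f=\int dy\,f(y)\alpha_y(K)$ is smooth and lies in $\M_{R/2-2}$. Set $B=\tau_Q(K_f)\in\N_{R/2-2}$. Derivatives of $K_f$ under translations can be moved onto $f$. Moreover, $\tau_Q$ is continuous and does not change the action on $\Omega$, and $\|K\Omega\|^2\leq\omega(K)\leq e^{-u}$. The derivatives of $B$ of order $|\nu|\leq4$ therefore satisfy
\begin{equation}\label{eq:dB}
 \|\partial^\nu B\|\leq C,\qquad\|(\partial^\nu B)\Omega\|\leq Ce^{-u/2}.
\end{equation}

Choose a smooth function $0\leq\chi\leq1$ that equals $1$ for $|q-(n,0)|\leq\sqrt u$ and vanishes for $|q-(n,0)|\geq2\sqrt u$, with derivatives bounded uniformly in $n$ and $u$. On its support, $|Qq-(0,\kappa n/2)|\leq\kappa\sqrt u$. By the choice of $R$, we have there
\[
 \alpha_{-Qq}(\partial^\nu B)\in\N_{4\sqrt u-2}\subset\N_{2\sqrt u}.
\]
So \eqref{eq:BY} and \eqref{eq:dB} give $\|\alpha_{-Qq}(\partial^\nu B)Y\|_2\leq Ce^{-u/4}$.

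Now $K_f=\tau_{-Q}(B)$. We insert this into \eqref{eq:cutwarp} and integrate by parts up to four times in $q$. Since the support of $\chi$ has area at most $4\pi u$,
\[
 \|\chi(P)K_fY\|_2\leq\int dy\,\frac{Cu\,e^{-u/4}}{(1+|y|^2)^2}\leq Cu\,e^{-u/4}.
\]
Finally,
\[
 \Tr\sigma K=\Tr(Y^*K_fY)\leq\|\chi(P)K_fY\|_2+\|(1-\chi(P))Y\|_2,
\]
and the last term is at most $e^{-u}$.
\end{proof}

Combining this with Sec.~\ref{sec:count}, we can bound the trace norm of $Y$.

\begin{proposition}\label{prop:trace}
Assume {\rm(A)} or {\rm(B)}, and let $\ell=\beta(1+\kappa p)/2$. Then $\|g_n(P)X\|_1\leq Ce^{\ell n}$ for all $X\in\mathcal X$ and $n\in\mathbb N$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:A} or~\ref{prop:B}, the estimate \eqref{eq:count} holds with $\gamma+\delta<\frac14$. Let $t_1\geq t_2\geq\ldots$ be the eigenvalues of the operator $\sigma$ in \eqref{eq:sigma}. For integers $u\geq u_0$, put $\varepsilon_u=C_1u\,e^{-(1/4-\gamma)u}$, where $C_1\geq1$ is the constant of Lemma~\ref{lem:unwarp}.

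Suppose that $jt_j\geq\varepsilon_u$, and let $V$ be spanned by the first $j$ eigenvectors. Then $P_V/j\leq\sigma/\varepsilon_u$. By Lemma~\ref{lem:unwarp}, $V$ is $(E,R,u,\gamma)$-quiet with $E$ and $R$ as chosen there. So \eqref{eq:count} implies
\[
 j\leq d_u:=C\exp\big(2\ell n+\delta u+C\sqrt u\big).
\]
In other words, $t_j<\varepsilon_u/j$ for all $j>d_u$. Using $\sum_jt_j\leq1$ for the indices $j\leq d_{u_0}$, we find
\[
 \Tr\sigma^{1/2}\leq d_{u_0}^{1/2}+2\sum_{u\geq u_0}(\varepsilon_u\,d_{u+1})^{1/2}\leq Ce^{\ell n}.
\]
The series converges because $\gamma+\delta<\frac14$. By operator concavity of the square root, $\|Y\|_1=\Tr(YY^*)^{1/2}\leq\Tr\sigma^{1/2}$.
\end{proof}

\subsection{Existence of local observables}

It remains to sum over momentum space.

\begin{theorem}\label{thm:main}
Let $(\M,U,\Omega)$ be a massive Borchers triple satisfying {\rm(A)} or {\rm(B)} for some $\beta>0$ and $p\geq0$. Let $\kappa\geq0$, let $\N$ be the warped wedge algebra, and set
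\[
 \ell=\tfrac12\,\beta\,(1+\kappa p).
\]
Then $\N_a\subset\N$ is split for all $a>\ell$. For every double cone $\ocal$ of width larger than $\ell$, the algebra $\A^\kappa(\ocal)$ is a type III factor with $\Omega$ as a cyclic and separating vector. The algebras of such double cones contained in $W$ generate $\N$.
\end{theorem}

\begin{proof}
Let $a>\ell$ and $X\in\mathcal X$. For $n\in\mathbb N$ and $j\in\mathbb Z$, let $E_{n,j}$ be the spectral projection of $P$ for the cell
\[
 \big\{\mu(\cosh\theta,\sinh\theta):\ n-1<\mu\leq n,\ \ j/n\leq\theta<(j+1)/n\big\}.
\]
By the mass gap, these projections sum to the projection onto $\Omega^\perp$. On the cell with $j=0$ we have $|q-(n,0)|^2\leq3$, and hence $g_n\geq e^{-3}$. Every other cell is a boost of such a cell, so $\Delta^{it}E_{n,j}=E_{n,0}\Delta^{it}$ for some $t$. Since $\Delta^{it}X\in\mathcal X$, Proposition~\ref{prop:trace} gives
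\[
 \|E_{n,j}X\|_1=\|E_{n,0}\Delta^{it}X\|_1\leq e^3\,\|g_n(P)\Delta^{it}X\|_1\leq Ce^{\ell n}.
\]
On the range of $E_{n,j}$, we have $H\geq\max(n-1,m)\cosh\theta_j$ with $\theta_j=\max(|j|-1,0)/n$. Using $\cosh\theta\geq1+\theta^2/2$, we obtain $\sum_j\|e^{-aH}E_{n,j}\|\leq Cn\,e^{-an}$. Therefore
\[
 \|e^{-aH}X\|_1\leq1+C\sum_{n=1}^\infty n\,e^{-(a-\ell)n}<\infty.
\]
By Proposition~\ref{prop:crit}, the inclusion $\N_a\subset\N$ is split. The remaining statements follow from Lemma~\ref{lem:split}(ii), applied to $\N$.
\end{proof}

Let $\ell_\kappa$ be the \emph{minimal length} of the warped theory, that is, the infimum of the widths of double cones for which $\Omega$ is cyclic. Optimizing over the temperature gives the following statement.

\begin{corollary}
Suppose that {\rm(A)} holds for every $\beta>0$, with $p=p(\beta)$. Then $\ell_\kappa\leq\beta_{\mathrm H}(\kappa)/2$, with $\beta_{\mathrm H}$ as in \eqref{eq:hagedorn}. In particular, $\ell_\kappa\to0$ as $\kappa\to0$. If $p(\beta)\leq\pi c/6\beta^2$ for some $c>0$, then
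\[
 \ell_\kappa\leq\sqrt{\pi c\kappa/6}.
\]
\end{corollary}

\subsection{An example}

We check (B) for the free scalar field of mass $m$. The split property for wedges holds by \cite[Sec.~4]{BL}, and $\A_L$ is the usual algebra of the interval $I=(-L/2,L/2)$ \cite{Ara}.

Let $h$ be the one-particle Hamiltonian, and let $E_\pm$ be the projections onto the closures of $h^{\pm1/2}C_c^\infty(I)$. The second quantization estimate of \cite{BW,BJ} bounds $\|\Theta_{\beta,L}\|_1$ by a Fredholm determinant. For $\beta\geq1/m$, where $\|e^{-\beta h}\|\leq e^{-1}$, it implies
\[
 \log\|\Theta_{\beta,L}\|_1\leq C\big(\|e^{-\beta h}E_+\|_1+\|e^{-\beta h}E_-\|_1\big).
\]
If $\chi$ is a test function equal to $1$ on $I$, then $E_\pm=h^{\pm1/2}\chi h^{\mp1/2}E_\pm$. We take $\chi$ to be a sum of at most $C(1+mL)$ translates of a fixed test function $\chi_0$. The operators $e^{-h/m}h^{\pm1/2}\chi_0h^{\mp1/2}$ have Schwartz kernels in momentum space, and so are of trace class. Hence
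\[
 \log\|\Theta_{\beta,L}\|_1\leq C(1+mL)\,e^{-m\beta},
\]
with $C$ independent of $\beta$ and $L$. Thus (B) holds for large $\beta$, with $\beta p=Cme^{-m\beta}$.

Choosing $m\beta=\log(1+\kappa m^2)+C$, we conclude that the model with scattering function $e^{i\kappa m^2\sinh\theta}$ is a local theory, with
\[
 \ell_\kappa\leq\frac{\log(1+\kappa m^2)+C}{2m}.
\]

\section{Conclusions and outlook}\label{sec:outlook}

We have shown that in 1+1 dimensions the warped convolution maps massive theories with good phase space properties to theories that are local above a finite length, and whose local observables generate the wedge algebras. The argument never refers to particles. It therefore applies equally to theories with particle production. In that case the warped theory has the same production processes, with amplitudes changed by phases \cite{DD}.

The theorem is conditional on (A) or (B). These are of the type usually imposed in algebraic quantum field theory, but here we have verified only (B), and only for the free field. We expect both to hold in massive Lagrangian models such as $P(\phi)_2$.

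Our estimate is an upper bound on the minimal length. Its agreement with $\beta_{\mathrm H}/2$ suggests that it is optimal when $p$ is the true pressure, but we have not proved a matching lower bound. Massless theories are not covered, since the mass gap enters the summation over momentum space.

Finally, the observables are obtained from the split property, and not by a formula. In the integrable case their expansion coefficients are defined by \cite{BC}. It would be interesting to see how the length $\ell$ appears in the growth of these coefficients.

\end{document}
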